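\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\vt}{\mathbin{\overline{\otimes}}}

\title{The scope of three characterisations of the sequential product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Van de Wetering proved that $\sqrt a\,b\sqrt a$ is the only norm-continuous sequential product on the effects of a Hilbert space that is invariant under unital order isomorphisms. He asked whether this holds on every von Neumann algebra and whether continuity is needed. We answer both questions. With continuity, the characterisation holds exactly when the algebra has no \emph{chiral} summand of type II$_1$. Among factors, the exceptions are the II$_1$ factors that are not anti-isomorphic to themselves. Without continuity, and for algebras with separable predual, it holds exactly when there is no summand of type II$_1$ at all. We also remove the additional hypotheses from his other two characterisations: symmetry for an inner product forces the standard product on every unital JB-algebra, and preservation of inverses does so on every complete order unit space.
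\end{abstract}

\section{Introduction}
When two yes/no measurements are performed in succession, the first disturbs the system on which the second acts. Quantum theory represents such measurements by \emph{effects}, operators between $0$ and $1$, and it represents `first $a$, then $b$' by the \emph{standard sequential product} $\sqrt a\,b\sqrt a$. Gudder and Greechie \cite{GG} turned five properties of this operation into the axioms of an abstract sequential product $a\circ b$.

These axioms have other models. Liu and Wu \cite{LW} showed that $a^{1/2+it}ba^{1/2-it}$ satisfies them on a finite-dimensional Hilbert space. Different sets of axioms that do determine the standard product appear in \cite{GL,WW}. Van de Wetering \cite{vdW} kept the original axioms and gave three conditions, each of which singles out the standard product in a suitable setting. \emph{Invariance} under unital order isomorphisms does so for norm-continuous products on $B(H)$ and on Euclidean Jordan algebras. \emph{Symmetry} for an inner product does so when the space is complete in that inner product, which restricts it to Euclidean Jordan algebras. \emph{Invertibility preservation} determines a norm-continuous product on a convex $\sigma$-sequential effect algebra, provided that an invariant such product exists. In \cite[Section 6]{vdW} he asks whether the first characterisation extends to all von Neumann algebras, and how essential continuity is in the first and third.

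We answer these questions. Call a non-zero von Neumann algebra \emph{chiral} if no non-zero direct summand of it is anti-isomorphic to a direct summand of it. Our results are the following.

\begin{quote}
\begin{itemize}
\item On a von Neumann algebra with separable predual, invariance characterises the standard product if and only if there is no direct summand of type II$_1$.
\item On an arbitrary von Neumann algebra, invariance together with norm-continuity characterises it if and only if there is no chiral direct summand of type II$_1$.
\item On a unital JB-algebra, a sequential product that is symmetric for some inner product is standard.
\item A complete order unit space with an invertibility preserving sequential product is a JB-algebra, and the product is standard.
\end{itemize}
\end{quote}
\noindent\textbf{Note:} These are theorems \ref{thm:inv}, \ref{thm:cont}, \ref{thm:sym} and \ref{thm:inverse}. Only the second assumes continuity. The `if' part of the first holds without separability, while its `only if' part does not (example \ref{ex:ultra}).

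The hardest step is to find a non-standard invariant product on \emph{every} type II$_1$ algebra with separable predual. For this we construct a maximal abelian subalgebra that has no symmetries, even locally (theorem \ref{thm:masa}). The construction combines Popa's iterative method for mixing hyperfinite subfactors \cite{Popa} with an inductive limit in the style of Tauer \cite{Tauer}. For the uniqueness statements we follow the strategy of \cite{vdW}: a product differs from the standard one by a family of automorphisms, and it is enough to show that these square to the identity. The Jordan structure in the last result comes from a theorem of Roelands and Tiersma \cite{RT}.

Section \ref{sec:def} fixes terminology and section \ref{sec:basic} studies an arbitrary sequential product on a JB-algebra. Section \ref{sec:structure} describes and constructs sequential products on von Neumann algebras. The characterisations are proved in section \ref{sec:unique}. Two constructions that do not involve sequential products are given in the appendices.

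\section{Definitions}\label{sec:def}
Order unit spaces are Archimedean and carry the order unit norm. For such a space $V$ we write $V_+$ for the positive cone, $V_{++}$ for its interior, and $a^\perp=1-a$ for an effect $a\in[0,1]_V$.

\begin{definition}
\cite{GG} A \emph{sequential product} on $V$ is a binary operation $\circ$ on $[0,1]_V$ with the following properties. Here $a\mid b$, read `$a$ and $b$ are \emph{compatible}', means $a\circ b=b\circ a$.
\begin{itemize}
\item[(S1)] $a\circ(b+c)=a\circ b+a\circ c$ when $b+c\le1$.
\item[(S2)] $1\circ a=a$.
\item[(S3)] $a\circ b=0$ implies $b\circ a=0$.
\item[(S4)] $a\mid b$ implies $a\mid b^\perp$ and $a\circ(b\circ c)=(a\circ b)\circ c$ for every $c$.
\item[(S5)] $c\mid a$ and $c\mid b$ imply $c\mid a\circ b$, and also $c\mid a+b$ when $a+b\le 1$.
\end{itemize}
\end{definition}

We recall some elementary consequences (cf.\ \cite{LW} and \cite[Section 3]{vdW}). From $a\circ0=0$, (S3) and (S4) we get $a\circ1=a$. The map $L_a(b)=a\circ b$ is additive and monotone, so it extends to a positive linear map on $V$. By (S5) we have $\frac1na\mid a$, and hence $\lambda a\mid a$ for rational $\lambda\in[0,1]$. Likewise $\lambda a^\perp\mid a$, and so $\lambda1\mid a$. It follows that $L_{\lambda a}=\lambda L_a$, and we extend the product to $V_+$ by $L_a=nL_{a/n}$ for large $n$. The positive elements compatible with a given one include the non-negative rationals. They are closed under sums, under $\circ$, and under those differences that are positive, since $a-b=(a^\perp+b)^\perp$ for effects $b\le a$. If $a\mid b$ then $L_aL_b=L_{a\circ b}$.

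\begin{definition}
\cite{vdW} A sequential product on $V$ is
\begin{itemize}
\item \emph{continuous} if $a\mapsto a\circ b$ is norm-continuous for every $b$;
\item \emph{invariant} if $\Phi(a\circ b)=\Phi(a)\circ\Phi(b)$ for every unital order isomorphism $\Phi:V\to V$;
\item \emph{symmetric} for an inner product on $V$ if $\inn{a\circ b,c}=\inn{b,a\circ c}$ for all effects $a,b,c$;
\item \emph{invertibility preserving} if each $a\in V_{++}$ has an inverse $a^{-1}\in V_+$, meaning $a\circ a^{-1}=a^{-1}\circ a=1$, and $(a\circ b)^{-1}=a^{-1}\circ b^{-1}$ for all $a,b\in V_{++}$.
\end{itemize}
\end{definition}

Our references for JB-algebras and von Neumann algebras are \cite{AS} and \cite{KR}. In a unital JB-algebra $A$ we write $a*b$ for the Jordan product, $Q_ab=2a*(a*b)-a^2*b$ for the quadratic representation, and $\ceil a\in A^{**}$ for the range projection of $a\ge0$. The \emph{standard product} $Q_{\sqrt a}b$ is a sequential product \cite[Theorem 4.2]{vdWcomm}. The unital order isomorphisms of $A$ are its Jordan automorphisms, so the standard product is invariant.

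A sequential product on a von Neumann algebra $M$ means one on its self-adjoint part $M_\sa$. Isomorphisms and anti-isomorphisms are complex-linear and preserve adjoints. By Kadison's theorem \cite{Kad}, every Jordan automorphism of $M$ is multiplicative on $My$ and anti-multiplicative on $My^\perp$ for some central projection $y$. We write $Z$ for the centre of $M$, put $\Ad w(x)=wxw^*$, and abbreviate `maximal abelian $*$-subalgebra' to \emph{masa}.

\section{Basic propositions}\label{sec:basic}
In this section $\circ$ is any sequential product on a unital JB-algebra $A$. Functions of an element always refer to the Jordan functional calculus.

\begin{lemma}\label{lem:orth}
If $a,b\ge0$ are orthogonal, that is $\ceil a+\ceil b\le1$, then $a\circ b=b\circ a=0$.
\end{lemma}
\begin{proof}
We may assume $a,b\le1$. Put $c_0=1$ and $c_{n+1}=c_n\circ a^\perp$. Then $a\mid c_n$, so $c_n-c_{n+1}=a\circ c_n\le a$. The effect $1-c_n$ therefore lies below $na$, and hence below $\ceil a$. Thus $b\le c_n$ and $a\circ b\le c_n-c_{n+1}$. Summing gives $n(a\circ b)\le1$ for all $n$.
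\end{proof}

\begin{lemma}\label{lem:calc}
Let $a\ge0$. Then $a\circ\phi(a)=a*\phi(a)$ for every continuous $\phi$. If $\phi\ge0$ is piecewise linear, with rational nodes, values at the nodes and slopes, then $a\mid\phi(a)$.
\end{lemma}
\begin{proof}
For rational $\lambda\ge0$ the element $(a-\lambda)_+$ is compatible with itself, with $\lambda$ and, by lemma \ref{lem:orth}, with $(a-\lambda)_-$. So it is compatible with $a$. Taking rational combinations gives the second claim.

Let $c_j=\max(0,1-|na-j|)$ for $j\ge0$, so that $\sum_jc_j=1$ and $a\mid c_j$. With $\lambda=(j+1)/n$, lemma \ref{lem:orth} gives $a\circ c_j=c_j\circ a\le c_j\circ(\lambda+(a-\lambda)_+)=\lambda c_j$. Similarly $a\circ c_j\ge\frac{j-1}nc_j$. Hence $a\circ\sum_j\phi(j/n)c_j$ is within $O(1/n)$ of $\sum_j\frac jn\phi(j/n)c_j$. Let $n\to\infty$ and use that $L_a$ is bounded.
\end{proof}

\begin{proposition}\label{prop:theta}
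For $h\in A$ the map $\theta_h:=Q_{e^{-h/2}}L_{e^h}$ is a Jordan automorphism fixing $h$, and $\theta_{(s+t)h}=\theta_{sh}\theta_{th}$ for $s,t\in\R$. If $\circ$ is invariant, then $\Phi\theta_h\Phi^{-1}=\theta_{\Phi(h)}$ for every Jordan automorphism $\Phi$.
\end{proposition}
\begin{proof}
For $s,t\ne0$ the elements $e^{sh}$ and $e^{th}$ are continuous functions of each other. By lemma \ref{lem:calc} their product in either order is $e^{(s+t)h}$. So the maps $L_{e^{sh}}$ form a group, and $\theta_{sh}$ is a unital order isomorphism. It fixes $h$ by the same lemma, and therefore commutes with each $Q_{e^{th}}$. This gives the group law. The last claim is immediate.
\end{proof}

The next proposition replaces the continuity assumption of \cite{vdW}.

\begin{proposition}\label{prop:standard}
If $\theta_h^2=\id$ for all $h\in A$, then $\circ$ is standard.
\end{proposition}
\begin{proof}
We have $\theta_h=\theta_{h/2}^2=\id$, so $L_a=Q_{\sqrt a}$ for invertible $a$. Let $a,b$ be arbitrary effects and let $\varepsilon>0$ be rational. Put $a'=\max(a,\varepsilon)$. Let $c$ and $d$ be the functions of $a$ that rise linearly from $0$ to $1$ on $[\varepsilon,2\varepsilon]$ and $[2\varepsilon,3\varepsilon]$ respectively, and are constant elsewhere. By lemma \ref{lem:calc}, $c$ is compatible with $a$ and $a'$, and $a\circ c=a'\circ c$. Hence $L_aL_c=L_{a'}L_c$. The effect $x=Q_db$ is orthogonal to $c^\perp$, so $c\circ x=x\circ c=x$. Therefore
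\[L_aQ_db=L_{a'}Q_db=Q_{d*\sqrt a}\,b,\]
which tends to $Q_{\sqrt a}b$ as $\varepsilon\to0$.

For a state $\omega$, the positive functional $\rho=\omega L_a$ satisfies $\rho(1)\le1$ and $\rho((d^\perp)^2)\le3\varepsilon$ by lemma \ref{lem:calc}. Since $b-Q_db=2d^\perp*b-Q_{d^\perp}b$, the Cauchy--Schwarz inequality gives $|\rho(b-Q_db)|\le2\sqrt{3\varepsilon}+3\varepsilon$. So $L_aQ_db$ also tends to $L_ab$.
\end{proof}

\section{Structure of sequential products on von Neumann algebras}\label{sec:structure}
We show that a sequential product on a von Neumann algebra $M$ is locally described by a family of unitaries. On a finite algebra every such family conversely defines a product. We then build a family that is canonical enough to give an invariant product.

\subsection{Compatibility}
Let $\circ$ be any sequential product on $M$.

\begin{proposition}\label{prop:commute}
Positive elements $a,b\in M$ are compatible if and only if $ab=ba$, and then $a\circ b=ab$.
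\end{proposition}
\begin{proof}
Let $p$ be a projection commuting with $a$. By lemma \ref{lem:orth} we have $p\mid ap^\perp$ and $p^\perp\mid ap$. So $p\mid a$, and $a\circ p=p\circ(ap)=(ap)\circ p=ap$. By the spectral theorem $a\circ b=ab$ for every $b$ commuting with $a$, and symmetrically $b\circ a=ba$.

Conversely let $a\mid b$. By lemma \ref{lem:calc}, $(a+b)^2=(a+b)\circ(a+b)=a^2+2a\circ b+b^2$, so $a\circ b=a*b$. Applying this to the compatible pairs $(a,a\circ b)$ and $(a^2,b)$ gives $a*(a*b)=a^2*b$, that is $[a,[a,b]]=0$. Then $b+is[a,b]=e^{isa}be^{-isa}$ is bounded in $s\in\R$, so $[a,b]=0$.
\end{proof}

\begin{corollary}\label{cor:theta}
Each $\theta_h$ is an automorphism of $M$ that fixes the commutant of $h$ pointwise, and $\theta_{h+k}=\theta_h\theta_k$ when $hk=kh$.
\end{corollary}
\begin{proof}
The last two statements follow from the proposition and $L_{e^h}L_{e^k}=L_{e^{h+k}}$. A Jordan automorphism fixing $Z$ has a multiplicative square by Kadison's theorem, and $\theta_h=\theta_{h/2}^2$.
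\end{proof}

For a central projection $z$ the proposition gives $L_zx=zx$ and $L_aL_z=L_zL_a=L_{az}$. So $\circ$ is the direct sum of sequential products on $Mz$ and $Mz^\perp$. These are invariant, or continuous, when $\circ$ is.

\subsection{Twists}
\begin{definition}
A \emph{twist} on $M$ is a map $u$ from $M_\sa$ to the unitaries of $M$ such that
\begin{itemize}
\item[(T1)] $u(h)$ commutes with every element of $M$ that commutes with $h$;
\item[(T2)] $u(h+k)=u(h)u(k)$ when $hk=kh$;
\item[(T3)] $u(h)p=p$ for every projection $p$ with $hp=0$.
\end{itemize}
A twist on an algebra of type II$_1$ is \emph{equivariant} if $u(\Phi(h))=\Phi(u(h)y+u(h)^*y^\perp)$ whenever $\Phi$ is a Jordan automorphism that is multiplicative on the summand $My$ and anti-multiplicative on $My^\perp$.
\end{definition}
\noindent\textbf{Note:} If a projection $p$ commutes with $h$, then (T2) and (T3) give $u(hp)=u(h)p+p^\perp$. A twist therefore extends to self-adjoint operators affiliated with $M$: set $u(h)p=u(hp)p$ whenever $p$ commutes with $h$ and $hp$ is bounded. Cutting by spectral projections shows that (T1)--(T3) and equivariance persist.

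Call a projection $f$ \emph{small} if $f^\perp$ has central support $1$.

\begin{proposition}\label{prop:local}
Let $\circ$ be a sequential product on $M$.
\begin{enumerate}
\item If $f$ is small and $h\in(fMf)_\sa$, there is a unique unitary $u_f(h)\in fMf$ with $\theta_h=\Ad(u_f(h)+f^\perp)$. The map $u_f$ is a twist on $fMf$. If $\circ$ is invariant, $u_f$ commutes with the inner automorphisms of $fMf$.
\item If $\theta_h=\id$ for every $h$ with small support, then $\circ$ is standard.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose partial isometries $v_i$, one of them equal to $f^\perp$, with $v_i^*v_i\le f^\perp$ and $\sum_iv_iv_i^*=1$. Since $\theta_h$ fixes $f^\perp Mf^\perp$ pointwise, $w=\sum_i\theta_h(v_i)v_i^*$ is a unitary with $\theta_h=\Ad w$ and $wf^\perp=f^\perp$. Two such unitaries differ by a central unitary that is $1$ on $f^\perp$, so they are equal. The remaining claims follow from this uniqueness, corollary \ref{cor:theta} and proposition \ref{prop:theta}. For (T3), compare $f$ with the small projection $f-p$.

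(2) In a masa containing a given $h$, take a maximal family of non-zero projections $p_i$ with orthogonal central supports $z_i$ such that $z_i-p_i$ also has central support $z_i$. Put $p=\sum p_i$ and $z=\sum z_i$. Then $p$ and $z-p$ are small, and $hz^\perp$ is central by maximality. So $\theta_h=\theta_{hp}\theta_{h(z-p)}\theta_{hz^\perp}=\id$, and proposition \ref{prop:standard} applies.
\end{proof}

For matrices the next lemma is due to Wiegmann \cite{Wie}. Kaplansky \cite{Kap} showed that it fails on an infinite-dimensional Hilbert space.

\begin{lemma}\label{lem:wiegmann}
Let $M$ be finite, and let $x,y\in M$ and $xy^*$ be normal. Then $y$ commutes with $x^*x$.
\end{lemma}
\begin{proof}
We may assume that $M$ has a faithful normal tracial state $\tau$. Put $a=x^*x$, $n=xy^*$ and $p=\ceil a$. As $n$ is normal and $pn=n$, we have $np^\perp=0$, and so $p^\perp yp=0$. Normality of $y$ gives $\|yp\|_2=\|py\|_2$, whence also $pyp^\perp=0$. We may therefore work in $pMp$, where $a$ is injective and $x=v\sqrt a$ with $v$ a unitary commuting with $a$.

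Put $m=vy^*\sqrt a$. Then $n\sqrt a=\sqrt a\,m$ and $\|m\|_2^2=\tau(ay^*y)=\|n\|_2^2$. Let $\mu$ be the joint spectral measure on $(0,\infty)^2$, at the vector $n\in L^2(M)$, of left and right multiplication by $a$. The two identities give
\[\int(t/s-1)\,d\mu(s,t)=0.\]
The marginals of $\mu$ agree because $nn^*=n^*n$. Hence $\int(\phi_j(t)-\phi_j(s))\,d\mu=0$ for $\phi_j=\max(\log,-j)$. The positive and negative parts of this integrand increase to those of $\log(t/s)$, and $\log(t/s)\le t/s-1$. So $\log(t/s)$ is integrable with integral $0$, and equality holds almost everywhere in the last inequality. Thus $\mu$ is carried by the diagonal, that is $an=na$. Cancelling the injective element $x$ gives $ay^*=y^*a$.
\end{proof}

\begin{proposition}\label{prop:product}
Let $u$ be a twist on a finite von Neumann algebra. For $a\ge0$ put $w_a=\sqrt a\,u(\log a)$, where $\log a$ is taken to be $0$ on the kernel of $a$. Then $a\circ b=w_abw_a^*$ is a sequential product with $\theta_h=\Ad u(h)$. It is invariant if $u$ is equivariant.
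\end{proposition}
\begin{proof}
The element $w_a$ is normal, satisfies $w_a^*w_a=a$, and commutes with the commutant of $a$. If $ab=ba$ then $a\circ b=ab$ and $w_aw_b=w_{ab}$. Conversely, $a\circ b=b\circ a$ says that $w_aw_b^*$ is normal, and then $ab=ba$ by lemma \ref{lem:wiegmann}. This gives (S4) and (S5). Axioms (S1) and (S2) are clear, and (S3) holds because $a\circ b=0$ if and only if $ab=0$. Since $u$ takes scalars to central elements, the formula for $a\circ b$ holds for all positive $a$, which identifies $\theta_h$. Invariance follows by applying $\Phi$ to $w_abw_a^*$ on $My$ and on $My^\perp$.
\end{proof}
\noindent\textbf{Note:} These products are normal in the sense of \cite{vdW}, because each $L_a$ is a normal map and commutants are weakly closed.

\subsection{A discontinuous equivariant twist}
Let $B\subset M$ be a masa and $p\in B$ a projection. We say that $k\in B$ is \emph{nowhere central on $p$} if $kq\notin Zq$ for every non-zero projection $q\in Bp$.

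\begin{theorem}\label{thm:masa}
Let $M$ be of type II$_1$ with separable predual. Then $M$ has a masa $B$, generated by an element $0\le g\le\frac12$, with the following properties for all non-zero projections $p,p'\in B$.
\begin{itemize}
\item[(R1)] $g$ is nowhere central on $1$.
\item[(R2)] If $k\in(Bp)_\sa$ is nowhere central on $p$, then its commutant in $pMp$ is $Bp$.
\item[(R3)] If $\Psi:pMp\to p'Mp'$ is an isomorphism or anti-isomorphism with $\Psi(Bp)=Bp'$, then $p=p'$, and $\Psi$ is an isomorphism fixing $Bp$ pointwise.
\end{itemize}
\end{theorem}
\begin{proof}
This is done in appendix \ref{app:masa}.
\end{proof}

We first define a twist on $B$, from a discontinuous band preserving operator of the kind found in \cite{AVK}.

\begin{lemma}\label{lem:wild}
There is a homomorphism $u_0$ from $(B_\sa,+)$ to the unitaries of $B$ such that $u_0(g)=e^{ig}$, and $u_0(k)q=q$ whenever $q\in B$ is a projection with $kq\in Zq$.
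\end{lemma}
\begin{proof}
Let $S$ be the real span of the projections of $B$, and let $L^0$ be the $S$-module of self-adjoint operators affiliated with $B$. An ideal of $S$ is spanned by its projections, and the values on these of a module map into $L^0$ can be glued to a single element of $L^0$. So $L^0$ is injective by Baer's criterion. By (R1), $sg\in SZ_\sa$ with $s\in S$ forces $s=0$. Hence $c+sg\mapsto sg$ is a well-defined module map on $SZ_\sa+Sg$. Extend it to a module map $D:B_\sa\to L^0$ and put $u_0(k)=e^{iD(k)}$.
\end{proof}

\begin{proposition}\label{prop:exotic}
A non-zero algebra $M$ of type II$_1$ with separable predual has an equivariant twist $u$ such that $u(h)=1$ whenever $h$ has finite spectrum, while $u(g)$ is not central.
\end{proposition}
\begin{proof}
For an isomorphism or anti-isomorphism $\Psi$ between non-zero corners of $M$, let $\epsilon(\Psi)$ be $1$ or $-1$ respectively. Fix $h\in M_\sa$ and let $W$ be its commutant in $M$. A \emph{chart} for $h$ with \emph{range} $q$ is such a map $\Psi:pMp\to qMq$, where $p\in B$, $q\in W$, and $k=\Psi^{-1}(hq)$ lies in $Bp$ and is nowhere central on $p$. By (R2) we have $qWq=\Psi(Bp)$. So $q$ is an abelian projection of $W$, and a chart can be restricted to any non-zero subprojection of $q$ in $W$. Let $z_h$ be the supremum of the central supports in $W$ of all ranges of charts.

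\emph{Definition of $u$.} We claim that there is a unique central unitary $u(h)$ of $W$ such that $u(h)z_h^\perp=z_h^\perp$ and, for every chart,
\begin{equation}\label{eq:chart}
u(h)q=\Psi\big(u_0(k)^{\epsilon(\Psi)}p\big).
\end{equation}
As $q$ is abelian, \eqref{eq:chart} determines $u(h)$ on the central support of $q$. We must check that two charts $\Psi,\Psi'$ give the same value on the overlap. After restricting them, their ranges have the same central support, so $q=v^*v$ and $q'=vv^*$ for some $v\in W$. The composite of $\Psi$, $\Ad v$ and $\Psi'^{-1}$ maps $Bp$ onto $Bp'$ and $k$ to $k'$. By (R3) it is the identity on $Bp=Bp'$, and $\epsilon(\Psi)=\epsilon(\Psi')$. So $\Ad v$ carries one right-hand side of \eqref{eq:chart} to the other, which proves the claim.

Property (T1) is clear. For equivariance, restrict charts so that their ranges lie under $y$ or under $y^\perp$. Composition with $\Phi$ is then a bijection onto the corresponding charts for $\Phi(h)$. It preserves $\epsilon$ in the first case and reverses it in the second. An element with finite spectrum has no charts. The identity is a chart for $g$, so $u(g)=e^{ig}$, which is not central.

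\emph{Charts inside a masa.} Let $C$ be a masa of $M$ containing $h$. It is a masa of $W$, so it contains the centre of $W$. We show that each non-zero projection $q_0\in Cz_h$ dominates a range of a chart that lies in $C$. The algebra $Wz_h$ is finite of type I. Choose a non-zero $q'\le q_0$ in $C$ with $q'Wq'$ of type I$_n$ and $n$ as small as possible. If $n>1$, the masa $Cq'$ contains a projection that is not central in $q'Wq'$, and its corner has a summand of smaller type. So $q'$ is abelian in $W$. After a central cut it is equivalent in $W$ to a subprojection of a range, and hence is itself a range.

\emph{Properties (T2) and (T3).} Call an isomorphism or anti-isomorphism $\Psi:pMp\to qMq$ \emph{adapted} to $C$ if $p\in B$, $q\in C$ and $\Psi(Bp)=Cq$. This notion does not depend on $h$. A chart with range in $C$ is adapted, so $u(h)$ is $1$ on the complement of the supremum of the ranges of all adapted maps.

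Moreover, \eqref{eq:chart} holds for every adapted $\Psi$, with $k=\Psi^{-1}(hq)$. Indeed, let $p_0$ be the supremum of the projections $p_1\in Bp$ with $kp_1\in Zp_1$. On $p-p_0$ the map $\Psi$ is a chart. On $p_0$ we have $u_0(k)=1$. Each $\Psi(p_1)$ is orthogonal to every range of a chart lying in $C$, since $h$ would be central in the corner given by their product. So $\Psi(p_0)\le z_h^\perp$, and \eqref{eq:chart} holds there too.

This describes $u$ on all of $C_\sa$ by one family of maps, so (T2) and (T3) follow from lemma \ref{lem:wild}.
\end{proof}

\section{Uniqueness of the sequential product}\label{sec:unique}

\subsection{When invariance characterises the sequential product}
We treat the types separately. The first case extends the transposition argument of \cite[Section 5.1]{vdW}.

\begin{proposition}\label{prop:typeI}
Suppose that every self-adjoint element of $M$ lies in a masa that is fixed pointwise by an anti-automorphism. Then every invariant sequential product on $M$ is standard. This applies to every algebra of type I.
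\end{proposition}
\begin{proof}
Let $h$ have small support, and let $C\ni h$ and $\Phi$ be such a masa and anti-automorphism. By proposition \ref{prop:local}, $\theta_h=\Ad w$, and $w\in C$ because $\theta_h$ fixes $C$. Then $\theta_h=\Phi\theta_h\Phi^{-1}=\Ad w^*$, so $\theta_{2h}=\id$. Now use proposition \ref{prop:local}(2).

An algebra of type I can be represented so that $M'=Z$. A masa $C$ of $M$ then satisfies $C'\subset Z'=M$, so $C'=C$. Hence $C$ is a multiplication algebra, and there is a conjugation $J$ with $Jc^*J=c$ for all $c\in C$. The map $x\mapsto Jx^*J$ preserves $Z'=M$.
\end{proof}

A properly infinite algebra may have no anti-automorphisms, so it needs a different argument.

\begin{lemma}\label{lem:stone}
Let $N$ be a von Neumann algebra and $u$ a twist on $N\vt B(L^2(\R))$ that commutes with inner automorphisms. There is a self-adjoint $t$ affiliated with the centre of $N$ such that $u(h\otimes1)=e^{ith}\otimes1$ for all $h\in N_\sa$.
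\end{lemma}
\begin{proof}
Let $X$ and $P$ be position and momentum on $L^2(\R)$, and put $F=u(1\otimes X)$. By (T1), $F\in Z(N)\vt L^\infty(\R)$. The unitary $V_h=\exp(ih\otimes P)$ conjugates $1\otimes X$ to $1\otimes X+h\otimes1$, so (T2) gives
\[u(h\otimes1)=V_hFV_h^*F^*.\]
Taking $h=s\in\R$ shows that the group of central unitaries $u(s1)$ is strongly continuous. By Stone's theorem it equals $e^{ist}\otimes 1$. Then $F\exp(-it\otimes X)$ lies in $Z(N)\vt L^\infty(\R)$ and commutes with all $V_s$, so it is central. We may thus replace $F$ by $\exp(it\otimes X)$ in the displayed formula, which gives the result.
\end{proof}

\begin{proposition}\label{prop:infinite}
Every invariant sequential product on a properly infinite von Neumann algebra is standard.
\end{proposition}
\begin{proof}
First let $q$ be a projection with $q\sim q^\perp\sim1$, and put $N=qMq$. Split $q^\perp$ into a sequence of projections equivalent to $1$, and let $f$ be the complement of one of them. Then $f$ is small and $fMf\cong N\vt B(L^2(\R))$, with $q$ corresponding to a rank one projection in the second factor. Apply lemma \ref{lem:stone} to $u_f$ and cut by $q$. This gives $\theta_h=\Ad(e^{ith}+q^\perp)$ for $h\in N_\sa$, with the exponential taken in $N$. With $\zeta=\frac12+it$ we get
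\[(a+q^\perp)\circ(b+q^\perp)=a^\zeta b\,a^{\bar\zeta}+q^\perp\]
for positive invertible $a,b\in N$. If $t\ne0$, then $t$ is bounded and invertible on some non-zero summand of $N$. Lemma \ref{lem:pair}, applied to that summand, then yields compatible elements that do not commute. This contradicts proposition \ref{prop:commute}. So $\theta_h=\id$ for $h\in(qMq)_\sa$.

The same conclusion holds whenever $q\precsim q^\perp$. In that case $q^\perp\sim1$, and adding half of $q^\perp$ to $q$ gives a projection of the first kind.

Now let $h$ have small support $f$, and let $C$ be a masa containing $h$. Every non-zero projection $q_0\in Cf$ dominates a non-zero $q\in C$ with $q\precsim q^\perp$. Indeed, if $q_0$ is abelian, it is finite and $q=q_0$ will do. Otherwise $q_0$ is the sum of two projections of $C$ with overlapping central supports, and the comparison theorem provides $q$ as a central cut of one of them. For such $q$ we have $\theta_{hq}=\id$, so $u_f(h)q=u_f(hq)q=q$. Hence $u_f(h)=f$, and proposition \ref{prop:local}(2) finishes the proof.
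\end{proof}

\begin{theorem}\label{thm:inv}
Let $M$ be a von Neumann algebra.
\begin{enumerate}
\item If $M$ has no non-zero summand of type II$_1$, then every invariant sequential product on $M$ is standard.
\item If $M$ has separable predual and a non-zero summand of type II$_1$, then it has an invariant sequential product that is not standard. This product can be chosen to be normal and to satisfy $a\circ b=\sqrt a\,b\sqrt a$ whenever $a$ has finite spectrum.
\end{enumerate}
\end{theorem}
\begin{proof}
In case (1), $M$ is the sum of a finite type I algebra and a properly infinite one, so propositions \ref{prop:typeI} and \ref{prop:infinite} apply. For (2), use propositions \ref{prop:exotic} and \ref{prop:product} on the type II$_1$ part and the standard product on its complement. Every Jordan automorphism preserves this decomposition.
\end{proof}

\begin{example}\label{ex:ultra}
Separability cannot be dropped from (2). The tracial ultraproduct of the algebras $M_n(\mathbb C)$ along a free ultrafilter is a II$_1$ factor. Each of its self-adjoint elements lies in an ultraproduct of masas. That is again a masa, and it is fixed pointwise by the ultraproduct of the corresponding transpositions. So proposition \ref{prop:typeI} applies.
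\end{example}

\begin{theorem}\label{thm:cont}
Let $M$ be a von Neumann algebra. The standard product is the only continuous invariant sequential product on $M$ if and only if $M$ has no chiral direct summand of type II$_1$.
\end{theorem}
\begin{proof}
By theorem \ref{thm:inv}(1) we may assume that $M$ is of type II$_1$.

Suppose that $Mz$ is chiral. Let $z_+$ and $z_-$ be the suprema of the central projections $y$ for which $My$ is isomorphic, respectively anti-isomorphic, to a summand of $Mz$. Then $z_+\ge z$, and $z_+z_-=0$ by chirality. A Jordan automorphism preserves $z_+$ and $z_-$ where it is multiplicative, and exchanges them where it is anti-multiplicative. So with $t=z_+-z_-$ the twist $u(h)=e^{ith}$ is equivariant. By proposition \ref{prop:product}, $a^{1/2+it}ba^{1/2-it}$ is a non-standard invariant sequential product. It is continuous because $\lambda\mapsto\lambda^{1/2\pm i}$ is continuous on $[0,1]$.

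Conversely, let $\circ$ be continuous and invariant. Choose a partial isometry $v$ with $vv^*=f$ and $v^*v=f^\perp$. By (T1), $u_f(sf)=\chi(s)f$ for a group of central unitaries $\chi(s)$. Since $\theta_{sf}(v)=\chi(s)v$, this group is norm-continuous, so $\chi(s)=e^{ist}$ with $t\in Z_\sa$. Thus
\begin{equation}\label{eq:t}
\theta_h=\Ad e^{ith}
\end{equation}
for $h=sp$ with $p\le f$ a projection. By invariance the same holds when $p\precsim f$, and every projection is a sum of two such. By corollary \ref{cor:theta}, \eqref{eq:t} holds when $h$ has finite spectrum, and by continuity it holds for all $h$.

If $\circ$ is not standard, then $t\ne0$ by proposition \ref{prop:standard}. Let $z\ne0$ be the support of $t_+$ or of $t_-$. We show that $Mz$ is chiral. Otherwise there is an anti-isomorphism $\psi:My\to My'$ between non-zero summands of $Mz$. We can arrange that $y=y'$ or $yy'=0$. Indeed, if $y\not\le y'$ we restrict $\psi$ to $y-yy'$, and if $y'\not\le y$ we do the same with $\psi^{-1}$. In either case $\psi$ extends to a Jordan automorphism of $M$: use $\psi^{-1}$ on $My'$ when $yy'=0$, and the identity on what remains. Invariance and \eqref{eq:t} give $\Ad e^{-i\psi(th)}=\Ad e^{it\psi(h)}$ for $h\in(My)_\sa$. Differentiating at $h=0$ shows that $(\psi(ty)+ty')\psi(h)$ is central for all such $h$. The elements $\psi(ty)$ and $ty'$ have the same sign and support $y'$. So $My'$ is abelian, which is absurd.
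\end{proof}

\begin{example}
Connes \cite{Connes} constructed a II$_1$ factor that is not anti-isomorphic to itself. On it the characterisation by invariance fails even for continuous products. The hyperfinite II$_1$ factor and the free group factors do have anti-automorphisms. On them it holds for continuous products and fails without continuity. On factors of type I, II$_\infty$ and III it holds without continuity.
\end{example}

Continuity can also be removed in the remaining case considered in \cite{vdW}. As there, Euclidean Jordan algebras may be infinite-dimensional. They are the finite direct sums of spin factors and simple finite-dimensional Euclidean Jordan algebras \cite{Chu}.

\begin{theorem}
Every invariant sequential product on a Euclidean Jordan algebra is standard.
\end{theorem}
\begin{proof}
Write $h=\sum_i\lambda_ip_i$ with minimal idempotents $p_i$ summing to $1$. By lemmas \ref{lem:orth} and \ref{lem:calc}, the positive combinations of the $p_i$ are mutually compatible and multiply coordinatewise. So $\theta_h$ is the product of the maps $\theta_{\lambda_ip_i}$.

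Let $\theta=\theta_{\lambda p}$ with $p$ minimal. If $x\ge0$ is orthogonal to $p$, then $e^{\lambda p}\circ x=x\circ e^{\lambda p}=x$. So $\theta$ is the identity on the Peirce $1$- and $0$-spaces of $p$. On the Peirce $\frac12$-space it commutes with all automorphisms that fix $p$. By the classification \cite{FK}, these induce the full orthogonal group for spin factors and real matrices. For the other simple algebras they include $U(n-1)$ and complex conjugation on $\mathbb C^{n-1}$, the group $Sp(n-1)\times Sp(1)$ on $\mathbb H^{n-1}$, and $\mathrm{Spin}(9)$ on $\R^{16}$. In each case the commutant consists of the real scalars. As $\theta$ is an isometry, $\theta^2=\id$. Since $\lambda$ was arbitrary, every $\theta_h$ is the identity, and proposition \ref{prop:standard} applies.
\end{proof}

\subsection{Symmetry on arbitrary JB-algebras}
\begin{theorem}\label{thm:sym}
A sequential product on a unital JB-algebra $A$ that is symmetric for some inner product on $A$ is standard.
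\end{theorem}
\begin{proof}
Put $\tau(a)=\inn{1,a}$. For $a\ge0$, symmetry gives $\inn{a,b}=\tau(a\circ b)$, so $\inn{a,a}=\tau(a^2)$ by lemma \ref{lem:calc}. Hence $\tau$ is positive, and $\inn{a,b}=\tau(a*b)$ for all $a,b$ by polarisation. In particular $\tau(a*b)\ge0$ for $a,b\ge0$.

This makes $\tau$ a trace (cf.\ \cite{PS}), as we now check. The inequality passes to $A^{**}$ by weak$^*$ density of the positive cone. For a projection $p\in A^{**}$, the positive functional $\tau(p*\cdot)$ vanishes at $p^\perp$. So $\tau(p*(p^\perp*x))=0$ for all $x$ by Cauchy--Schwarz, and $\tau$ vanishes on the Peirce $\frac12$-space of $p$. The three Peirce spaces are therefore orthogonal for the form $\tau(x*y)$, and multiplication by $p$ is symmetric. By the spectral theorem all Jordan multiplications are symmetric, and hence so are all the maps $Q_a$.

We finish as in \cite[Section 5.2]{vdW}. The map $\theta_h$ is a product of two commuting symmetric operators, so it is symmetric. As it is unital, it preserves $\tau$. Thus $\inn{\theta_h^2x,y}=\tau(\theta_hx*\theta_hy)=\inn{x,y}$. So $\theta_h^2=\id$, and proposition \ref{prop:standard} applies.
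\end{proof}
\noindent\textbf{Note:} The inner product need not be complete. The theorem thus characterises the standard product on every unital C$^*$-algebra with a faithful tracial state. This includes the II$_1$ factors on which invariance fails to do so.

\subsection{Invertibility preservation on arbitrary complete order unit spaces}
We use the following theorem of Roelands and Tiersma \cite[Theorem 1.1]{RT}. A complete order unit space $V$ is a JB-algebra, with the given unit and cone, if and only if $V_{++}$ has an order anti-automorphism that is homogeneous of degree $-1$.

\begin{theorem}\label{thm:inverse}
If a complete order unit space $V$ has an invertibility preserving sequential product, then $V$ is a JB-algebra and the product is standard.
\end{theorem}
\begin{proof}
For $a\in V_{++}$ the map $L_a$ is an order isomorphism with inverse $L_{a^{-1}}$. So inverses are unique and inversion is an involution of $V_{++}$. It reverses the order, by the argument of \cite[Section 5.3]{vdW}. Indeed, $c\le1$ implies $1=c^{-1}\circ c\le c^{-1}$. So $a\le b$ implies $1\le(b^{-1}\circ a)^{-1}=b\circ a^{-1}$, and hence $b^{-1}\le a^{-1}$. Inversion is homogeneous of degree $-1$ for positive rational scalars, and by monotonicity for all positive scalars. Therefore $V$ is a JB-algebra.

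By lemma \ref{lem:calc}, $a^{-1}$ is the Jordan inverse. For $a=e^h$ and $b\in V_{++}$ we have
\[(a\circ b)^{-1}=(Q_{e^{h/2}}\theta_hb)^{-1}=Q_{e^{-h/2}}\theta_h(b^{-1}),\qquad a^{-1}\circ b^{-1}=Q_{e^{-h/2}}\theta_{-h}(b^{-1}).\]
So $\theta_h=\theta_{-h}$, and proposition \ref{prop:standard} applies.
\end{proof}
\noindent\textbf{Note:} The order unit space of a convex $\sigma$-sequential effect algebra is complete \cite[Section 4]{vdW}. So the continuity and invariance assumptions in \cite[Section 5.3]{vdW} are both unnecessary.

\section{Conclusion}
The three characterisations differ in scope. Symmetry and invertibility preservation determine the product on every unital JB-algebra with no continuity assumption. Invariance does so on von Neumann algebras away from type II$_1$. In type II$_1$ it can fail for two reasons: a lack of anti-automorphisms gives continuous counterexamples, and a rigid masa gives discontinuous ones.

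We leave three questions open.
\begin{itemize}
\item On which II$_1$ factors with non-separable predual does invariance alone suffice?
\item Does theorem \ref{thm:inv} hold for all JBW-algebras?
\item Lemma \ref{lem:wild} uses the axiom of choice. For II$_1$ factors with separable predual, can continuity in theorem \ref{thm:cont} be weakened to Borel measurability for the strong operator topology?
\end{itemize}

\appendix

\section{Normal products in properly infinite algebras}
The following lemma is a version of Kaplansky's phenomenon \cite{Kap} in which the two factors have a prescribed form. It shows that finiteness cannot be dropped from proposition \ref{prop:product}.

\begin{lemma}\label{lem:pair}
Let $N\neq0$ be properly infinite, let $t\in N$ be central, self-adjoint and invertible, and put $\zeta=\frac12+it$. There are positive invertible $a,b\in N$ with $ab\ne ba$ and $a^\zeta b\,a^{\bar\zeta}=b^\zeta a\,b^{\bar\zeta}$.
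\end{lemma}
\begin{proof}
The equation says that $a^\zeta b^{\bar\zeta}$ is normal. In a unital copy of $B(\ell^2(\mathbb Z))$ in $N$, let $U$ be the bilateral shift and $p$ the projection onto $\ell^2(\mathbb N)$. We write elements as block matrices with respect to $p$ and $p^\perp$, so that $U_{21}=0$, $U_{12}\ne0$ and $U_{11}^*U_{11}=p$. Put $h=\pi t^{-1}p$ and $\alpha=-\exp(\pi t^{-1}/2)$. Then $\alpha$ and $\alpha\pm1$ are central, self-adjoint and invertible, and
\[e^{\zeta h}=e^{\bar\zeta h}=\alpha p+p^\perp=:R.\]
For $\varepsilon\in\R$ and self-adjoint $X,Y,K,J$, with $X$ and $Y$ commuting with $p$, define
\[a=e^{h+\varepsilon X},\qquad b=e^{i\varepsilon K}e^{-h+\varepsilon Y}e^{-i\varepsilon K},\qquad U_J=e^{iJ}U,\]
\[G_\varepsilon(X,Y,K,J)=\varepsilon^{-1}(a^\zeta b^{\bar\zeta}-1)-(\alpha U_J+U_J^*).\]
At a zero of $G_\varepsilon$ the element $a^\zeta b^{\bar\zeta}$ is normal. The map $G$ extends analytically to $\varepsilon=0$, where
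\[G_0=\Lambda(X,Y,K)-(\alpha U_J+U_J^*),\qquad\Lambda(X,Y,K)=\zeta X+\bar\zeta Y+i(RKR^{-1}-K).\]
The diagonal blocks of $\Lambda$ are arbitrary because $t$ is invertible. Its off-diagonal blocks are $i(\alpha-1)K_{12}$ and $i(\alpha^{-1}-1)K_{21}$. So the range of $\Lambda$ is the kernel of the real-linear map $\ell(x)=\alpha x_{21}-(x_{12})^*$. Also $\ell(\alpha x+x^*)=(\alpha^2-1)x_{21}$ for every $x\in N$.

Since $U_{21}=0$, it follows that $G_0$ has a zero $(X_0,Y_0,K_0,0)$, and $[K_0,p]\ne0$ because $U_{12}\ne0$. The derivative of $\ell G_0$ in $J$ at this point is $J\mapsto-i(\alpha^2-1)J_{21}U_{11}$. It maps onto $p^\perp Np$ because $U_{11}$ is an isometry. So the derivative of $G_0$ maps onto $N$, and the formulas above give it a bounded right inverse. By the implicit function theorem, $G_\varepsilon$ has zeros that converge to $(X_0,Y_0,K_0,0)$ as $\varepsilon\to0$.

For small $\varepsilon\ne0$, $p$ is a spectral projection of $a$, and $p'=e^{i\varepsilon K}pe^{-i\varepsilon K}$ is one of $b$. Since $\varepsilon^{-1}(p'-p)\to i[K_0,p]$, we eventually have $0<\|p'-p\|<1$. Such projections do not commute, so neither do $a$ and $b$.
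\end{proof}

\section{Construction of a rigid masa}\label{app:masa}
We prove theorem \ref{thm:masa}. For factors, masas satisfying (R2) exist by \cite[Corollary 1.2]{Popa}. Property (R3) is related to the super-singularity discussed in \cite{PopaMasa}, but it concerns corners and anti-isomorphisms, and does not assert that $\Psi$ is inner. The idea is to encode a generator $g$ of $B$ in the asymptotic two-point correlations of $B$ in $M$, and an orientation in the three-point correlations.

Fix a faithful normal tracial state $\tau$ on $M$, with $\inn{x,y}=\tau(y^*x)$ and $\|x\|_2^2=\tau(x^*x)$. Let $T$ be the centre-valued trace, $E_P$ the $\tau$-preserving expectation onto a subalgebra $P$, and $\tr$ the normalised trace of a matrix algebra.

\subsection{Adding an almost independent matrix algebra}
The first lemma is a version over the centre of the inductive step in \cite{Popa}.

\begin{lemma}\label{lem:step}
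Let $N_0\subset M$ be generated by $Z$ and a unital matrix subalgebra. Let $F\subset M$ be a finite set orthogonal to $N_0$, let $k\ge1$ and $\delta>0$. There is a unital subalgebra $K\cong M_k(\mathbb C)$ commuting with $N_0$ such that, with $N_1=N_0\otimes K$,
\[\|E_{N_1}y\|_2\le\delta,\qquad\big|\tau(y^*byb')-\tau\big(y^*E_{N_0}(b)\,y\,E_{N_0}(b')\big)\big|\le\delta\]
for all $y\in F$ and all $b,b'$ in the unit ball of $N_1$.
\end{lemma}
\begin{proof}
The algebra $P=N_0'\cap M$ is of type II$_1$ with centre $Z$, and $M$ is a matrix algebra over $P$. Let $F'\subset P$ consist of the matrix entries of the elements of $F$ and their adjoints, so that $T(F')=\{0\}$. Expand $b$ and $b'$ in matrix units with coefficients in $Z$. It then suffices to make the finitely many elements
\begin{equation}\label{eq:small}
T(yc),\qquad T(ycy'c')-\tr(c)\tr(c')T(yy')
\end{equation}
arbitrarily small in $\|\cdot\|_2$, where $y,y'\in F'$ and $c,c'$ are matrix units of $K\subset P$.

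\emph{Step 1: for each $\eta>0$ there is a unital matrix subalgebra $Q\subset P$ with $\|E_{Q'\cap P}y\|_2\le\eta$ for all $y\in F'$.} Let $y\in P$ with $T(y)=0$, and let $m$ be the supremum of $\|[f,y]\|_2$ over projections $f\in P$ with $T(f)=\frac12$. If $p$ is a projection with $T(p)\le\frac12$, then by Dixmier's approximation theorem in $p^\perp Pp^\perp$ the closed convex hull of these $f$ contains $p+zp^\perp$ for some central $0\le z\le\frac12$. So $\|[p,y]\|_2\le2m$. Passing to complements on a central summand extends this to all projections. Hence $\|[w,y]\|_2\le8m$ for all unitaries $w$, and Dixmier's theorem gives $\|y\|_2\le8m$.

Choose $f$ with $\|[f,y]\|_2\ge\|y\|_2/9$, and a unital copy $Q_1$ of $M_2(\mathbb C)$ containing $f$. Then
\[\|E_{Q_1'\cap P}y\|_2^2\le\|y\|_2^2-\|[f,y]\|_2^2\le\tfrac{80}{81}\|y\|_2^2.\]
Repeating this in successive relative commutants, for each element of $F'$ in turn, gives $Q$. By enlarging $Q$ we can make its size $L$ an arbitrarily large multiple of $k$.

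\emph{Step 2: a random rotation.} Fix a unital $K_0\cong M_k(\mathbb C)$ in $Q$, and let $K=wK_0w^*$ with $w\in SU(L)$ Haar distributed. The first element of \eqref{eq:small} has mean $0$. The mean of the map $x\mapsto cxc'$ on $Q$ commutes with unitary conjugations, so it equals $\alpha\,\id+\beta\tr$. Evaluating at $1$, and taking its trace as a linear map, gives $\alpha+\beta=\tr(cc')$ and $\alpha+\beta L^{-2}=\tr(c)\tr(c')$. In particular $|\beta|\le3$. The mean of $cy'c'$ is then $\alpha y'+\beta E_{Q'\cap P}y'$. So the mean of the second element of \eqref{eq:small} has $\|\cdot\|_2$-norm $O(\eta+L^{-2})$.

For each character $\varphi$ of $Z$, the functional $\varphi T$ is a tracial state. So the values at $\varphi$ of the elements \eqref{eq:small} are Lipschitz functions of $w$ for the normalised Hilbert--Schmidt norm, with a constant depending only on $F'$. By concentration of measure on $SU(L)$ \cite{GM}, the variance of such functions tends to $0$ uniformly as $L\to\infty$. Integrate over $\varphi$ against the measure representing $\tau|_Z$. The expected sum of the squared norms of the elements \eqref{eq:small} is then as small as we like, so some $w$ works.
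\end{proof}

\subsection{The construction}
Let $z_1,z_2,\dots$ be projections generating $Z$, and let $x_1,x_2,\dots$ be $\|\cdot\|_2$-dense in the unit ball of $M$. We construct commuting unital matrix subalgebras $K_1,K_2,\dots$ and commuting self-adjoint unitaries $s_1,s_2,\dots$, with $s_n\in F_n$. The notation, for $n\ge0$, is
\begin{gather*}
N_n=Z\otimes K_1\otimes\dots\otimes K_n,\qquad F_n=C^*(1,z_i,K_i:i\le n),\qquad A_n=C^*(1,z_i,s_i:i\le n),\\
B_n=W^*(Z,A_n),\qquad E_n=E_{N_n},\qquad g_n=\sum_{i\le n}9^{-i}\Big(3z_i+\frac{1+s_i}2\Big).
\end{gather*}
The algebras $A_n\subset F_n$ are finite-dimensional, and $0\le g_n\le\frac12$.

Given stage $n$, choose a finite group $G$ of unitaries spanning $A_n'\cap F_n$. Its commutant in $N_n$ is $B_n$, so averaging over $G$ gives $E_{B_n}$ on $N_n$. Apply lemma \ref{lem:step} to $N_n$, the set $\{x_i-E_nx_i:i\le n\}$ and $\delta=2^{-n}$ to obtain
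\[K_{n+1}\cong M_2(\mathbb C)\otimes M_2(\mathbb C)\otimes B(\ell^2(G)).\]
Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices of the first factor, $e_{ab}$ the matrix units of the second, and $p_\gamma$ the diagonal minimal projections of the third. Put $w=\sum_{\gamma\in G}\gamma p_\gamma$ and $r=e_{12}w+e_{21}w^*$. Then $r$ is a self-adjoint unitary commuting with $B_n$ and the $\sigma_j$, and
\begin{equation}\label{eq:r}
E_n(rxr)=E_{B_n}(x)\qquad(x\in N_n).
\end{equation}
Define two triples in $A_n$ by
\[v^{(n)}=\tfrac12(1,g_n,g_n^2),\qquad m=\Big(\frac{1-|v^{(n)}|^2}{1+g_n^2}\Big)^{1/2}(g_n,-1,0),\]
so that $v^{(n)}\cdot m=0$ and $|v^{(n)}|^2+|m|^2=1$. Then
\[s_{n+1}=\sum_{j=1}^3(v_j^{(n)}+m_jr)\,\sigma_j\]
is a self-adjoint unitary in $F_{n+1}$ that commutes with $B_n$, and $E_n(s_{n+1})=0$. This completes the induction.

Let $N$ and $B$ be the von Neumann algebras generated by the $N_n$ and the $B_n$. Then $N$ is of type II$_1$ with centre $Z$. Put $g=\lim g_n$ and $v=\frac12(1,g,g^2)$. The projections $z_i$ and $(1+s_i)/2$ are the ternary digits of $g$, so $g$ generates $B$. Since $B_{n+1}=B_n+B_ns_{n+1}$, we have $E_nE_B=E_BE_n=E_{B_n}$. Write $N^\circ=\{x\in N:E_Bx=0\}$. Each $x\in N^\circ$ is the $\|\cdot\|_2$-limit of the bounded sequence $E_nx\in N_n\cap N^\circ$.

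Define operators on $L^2(M)$ by $\kappa_nx=\sum_jv_j^{(n)}xv_j^{(n)}$ and
\[\kappa x=\tfrac14(x+gxg+g^2xg^2).\]
They lie between $\frac14$ and $\frac12$, and $\kappa_n\to\kappa$ in norm. For $x,y,z\in N_n\cap N^\circ$ and $s=s_{n+1}$ we have
\begin{equation}\label{eq:corr}
E_n(sxs)=\kappa_nx,\qquad\tau(xsyszs)=i\sum_{j,k,l}\epsilon_{jkl}\,\tau\big(xv_j^{(n)}yv_k^{(n)}zv_l^{(n)}\big).
\end{equation}
To see this, expand $s$ and use $\tr(\sigma_j\sigma_k)=\delta_{jk}$ and $\tr(\sigma_j\sigma_k\sigma_l)=i\epsilon_{jkl}$. Terms with an odd number of factors $r$ are off-diagonal in the second factor of $K_{n+1}$ and vanish. In a term with two factors $r$, these enclose an element of $N_n\cap N^\circ$, after a cyclic permutation under the trace if necessary. So that term vanishes by \eqref{eq:r}. By approximation, for all $x,y,z\in N^\circ$,
\begin{equation}\label{eq:gamma}
\lim_n\tau(xs_nys_nzs_n)=\Gamma(x,y,z):=i\sum_{j,k,l}\epsilon_{jkl}\,\tau(xv_jyv_kzv_l).
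\end{equation}

\subsection{An invariant of the inclusion}
Call a sequence $(b_j)$ in the unit ball of $B$ \emph{null} if $\|T(yb_j)\|_2\to0$ for all $y\in M$. Equivalently, $\|E_nb_j\|_2\to0$ for every $n$. For one direction take $y$ to be a matrix unit of $N_n$, and for the other approximate $E_Ny$ by $E_ny$. In particular $(s_j)$ is null. Define
\[\nu(x)=\sup\ \limsup_j|\tau(x^*b_jxb_j')|\qquad(x\in M),\]
where the supremum is over all pairs of null sequences.

\begin{lemma}\label{lem:nu}
$\nu(x)=\inn{\Delta x,x}$, where $\Delta=E_B+\kappa(E_N-E_B)$.
\end{lemma}
\begin{proof}
The spaces $B$, $N^\circ$ and $\ker E_N$ are orthogonal $B$-bimodules with sum $M$. So it suffices to show, for $x$ in each of them, that $\nu(x)\le\inn{\Delta x,x}$ and $\tau(x^*s_jxs_j)\to\inn{\Delta x,x}$. This may be checked on a $\|\cdot\|_2$-dense set, and it is clear for $x\in B$. Let $b,b'$ lie in the unit ball of $B$.

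\emph{The case $x\in\ker E_N$.} We may take $x=x_i-E_Nx_i$. Put $y_n=x_i-E_nx_i$ and $c_n=\tau(y_n^*E_n(b)y_nE_n(b'))$, so that $c_n\to\tau(x^*bxb')$. For $n\ge i$ the choice of $K_{n+1}$ gives $\|y_{n+1}-y_n\|_2\le2^{-n}$ and $|c_{n+1}-c_n|\le3\cdot2^{-n}$. Hence $|\tau(x^*bxb')|\le4\|E_nb\|_2+6\cdot2^{-n}$ for all $n\ge i$, and $\nu(x)=0$.

\emph{The case $x\in N^\circ$.} We may take $x\in N_l\cap N^\circ$, with $l$ arbitrarily large. The limit along $(s_j)$ is given by \eqref{eq:corr}. Write $E_{n+1}b-E_nb=\beta_ns_{n+1}$ with $\beta_n\in B_n$, and define $\beta_n'$ likewise. Orthogonality of martingale differences and \eqref{eq:corr} give
\[\tau(x^*bxb')=\tau\big(x^*E_l(b)xE_l(b')\big)+\sum_{n\ge l}\inn{\kappa_n(\beta_nx),x\beta_n'^*}.\]
For $\xi\in N_l$, the same orthogonality shows that $\sum_{n\ge l}\|\beta_n\xi\|_2^2$ and $\sum_{n\ge l}\|\xi\beta_n'^*\|_2^2$ are at most $\|\xi\|_2^2$. So replacing every $\kappa_n$ by $\kappa_l$ changes the sum by at most $\sup_{n\ge l}\|\kappa_n-\kappa_l\|\,\|x\|_2^2$. The operator $\kappa_l$ has finite spectrum, preserves $N_l$ and is a $B$-bimodule map. Hence $\xi=\kappa_l^{1/2}x$ lies in $N_l$, and the new sum is $\sum_{n\ge l}\inn{\beta_n\xi,\xi\beta_n'^*}$. Its modulus is at most $\|\xi\|_2^2=\inn{\kappa_lx,x}$. Let $b,b'$ run through null sequences, and then let $l\to\infty$. This gives $\nu(x)\le\inn{\kappa x,x}$.
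\end{proof}

\subsection{Proof of theorem \ref{thm:masa}}
\emph{(R1).} If $gq\in Zq$ then $Bq=Zq$, so $s_nq=c_nq$ for central unitaries $c_n$. Then $\|T(q)\|_2=\|T(qs_n)\|_2\to0$, and $q=0$.

\medskip\noindent\emph{(R2).} Let $A\subset Bp$ be the von Neumann algebra generated by $k$ and $Zp$. Then $Aq\ne Zq$ for all non-zero projections $q\in A$. By Maharam's lemma \cite{Mah}, this implies that each projection of $A$ is the sum of two projections of $A$ with equal centre-valued trace. Repeated halving of $p$ gives Rademacher functions, that is self-adjoint $b_j\in A$ with $b_j^2=p$ and $T(b_ib_j)=0$ for $i\ne j$. Bessel's inequality $\sum_j|T(yb_j)|^2\le T(y^*y)$ shows that $(b_j)$ is null. If $x\in pMp$ commutes with $k$ and $E_Bx=0$, then lemma \ref{lem:nu} gives
\[\|x\|_2^2=\tau(x^*b_jxb_j)\le\nu(x)\le\tfrac12\|x\|_2^2,\]
so $x=0$. This proves (R2). Taking $k=g$ shows that $B$ is a masa.

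\medskip\noindent\emph{(R3): $\Psi$ fixes $Bp$.} We have $\tau\Psi=\tau(d\,\cdot)$ for a non-singular positive operator $d$ affiliated with $Zp$. It suffices to prove (R3) on each spectral piece of $d$, so we may assume that $d$ is bounded and invertible in $Zp$.

The centre-valued trace $T_p$ of $pMp$ satisfies $T(x)p=T(p)T_p(x)$. So a sequence $(b_j)$ in the unit ball of $Bp$ is null exactly when $T_p(yb_j)\to0$ strongly for all $y\in pMp$. Hence $\Psi$ matches the null sequences in $Bp$ with those in $Bp'$. For $x\in pMp$ only these sequences matter, so $\nu(\Psi x)=\nu(d^{1/2}x)$. By lemma \ref{lem:nu} this reads $\inn{\Delta\Psi x,\Psi x}=\inn{\Psi\Delta x,\Psi x}$. Polarisation gives $\Delta\Psi=\Psi\Delta$.

The spectrum of $\Delta$ lies in $\{0\}\cup[\frac14,\frac12]\cup\{1\}$, and $E_N-E_B$ is the spectral projection of the middle part. As $\Psi$ is bounded and invertible for $\|\cdot\|_2$, it maps $pN^\circ p$ onto $p'N^\circ p'$ and intertwines $\kappa$ there. With $g'=\Psi(gp)$ we obtain
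\[gxg+g^2xg^2=g'xg'+g'^2xg'^2\qquad(x\in p'N^\circ p').\]
Suppose that $g'\ne gp'$. Then there are $0\le\lambda<\mu$ and a non-zero projection $q\in Bp'$ on which one of $g,g'$ is at most $\lambda$ and the other at least $\mu$. As $qNq$ is not abelian, there is a non-zero $x\in qN^\circ q$. Pairing the last identity with $x$ gives $\mu^2+\mu^4\le\lambda^2+\lambda^4$, which is false. So $\Psi(gp)=gp'$, and hence $\Psi(bp)=bp'$ for all $b\in B$. Taking $b=p$ gives $p'\le p$. By symmetry $p=p'$, and $\Psi$ fixes $Bp$ pointwise. In particular it fixes the centre of $pMp$, and so preserves $\tau$.

\medskip\noindent\emph{(R3): $\Psi$ is multiplicative.} Suppose that $\Psi$ is an anti-automorphism. For $x,y,z\in pN^\circ p$ and $b_1,b_2,b_3\in B$ we then have
\[\tau\big(\Psi(z)b_1\Psi(y)b_2\Psi(x)b_3\big)=\tau(xb_2yb_1zb_3).\]
Taking all $b_i=s_n$ and using \eqref{eq:gamma} gives $\Gamma(\Psi z,\Psi y,\Psi x)=\Gamma(x,y,z)$. Taking the $b_i$ among the $v_j$ gives $\Gamma(\Psi z,\Psi y,\Psi x)=-\Gamma(x,y,z)$. So $\Gamma$ vanishes on $pN^\circ p$. We show that it does not.

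Choose $n$ with $\|T(p)\|>2^{1-n}$. The projections $\prod_{i\le n}(1\pm s_i)/2$ have centre-valued trace $2^{-n}$. So three of their products with $p$, say $f_1,f_2,f_3$, have central supports with a non-zero common part. By the ternary expansion, the spectra of $g$ on $f_1,f_2,f_3$ are at distance at least $9^{-n}/2$ from each other. Given $\delta>0$, we can cut the $f_a$ by spectral projections of $g$, keeping a non-zero common part, so that $\|(g-\lambda_a)f_a\|\le\delta$ for points $\lambda_a$ of these spectra. Since $N$ has centre $Z$, it contains non-zero $3\times3$ matrix units $f_{ab}$ with $f_{aa}\le f_a$. For $a\ne b$ they lie in $pN^\circ p$, and
\[\Gamma(f_{31},f_{12},f_{23})=\Big(\frac i8\prod_{a<b}(\lambda_b-\lambda_a)+O(\delta)\Big)\,\tau(f_{11}),\]
with an absolute implied constant. The product has modulus at least $(9^{-n}/2)^3$, so this value is non-zero for small $\delta$. This contradiction completes the proof. \qed

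\end{document}
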